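\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[4]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathbf G}
\newcommand{\X}{\mathbf X}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\Large Large-data stability of strong traveling waves and of their composites with rarefaction waves for a parabolic-hyperbolic chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\textbf{Abstract:}
For the system $n_t-(nq)_x=n_{xx}$, $q_t-n_x=0$, we prove the asymptotic stability of the composite of a rarefaction wave and a traveling wave, both of arbitrary strength. The $H^1$ perturbation may be arbitrarily large, provided that the initial rarefaction fan is wide enough compared with its relative entropy. A single traveling wave, or a composite of two, attracts every $H^1$ perturbation with positive density, with no condition on strength, size or mass. We also obtain global existence for large data with arbitrary non-vacuum end states. The proof gives each level of the shock profile its own shift and adds a stretching energy to the relative entropy. The resulting functional satisfies an exact dissipation identity.

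\textbf{AMS(2020) Subject Classification}: 35B35, 35B40, 35L65, 35Q92, 92C17
\end{quote}

\section{Introduction}

We are concerned with the behavior as $t\to\infty$ of solutions $U=(n,q)$ of
\begin{equation}\label{sys}
\begin{cases}
n_t-(nq)_x=n_{xx},\\
q_t-n_x=0,
\end{cases}
\qquad x\in\R,\ t>0.
\end{equation}
The initial value $U_0=(n_0,q_0)$ has end states $U_\pm=(n_\pm,q_\pm)$ in $\Omega:=(0,\infty)\times\R$, in the sense that
\begin{equation}\label{data}
U_0-U_\pm\in L^2(\R_\pm),\qquad U_{0x}\in L^2(\R),\qquad n_0>0 .
\end{equation}
By a solution on $[0,T]$ we mean one with $U-U_0\in C([0,T];H^1)$, $n_{xx}\in L^2(0,T;L^2)$ and $\inf n>0$. System \eqref{sys} comes from the angiogenesis model
\[
n_t=n_{xx}-(n(\ln c)_x)_x,\qquad c_t=-nc+\beta c
\]
for a cell density $n$ and a chemical concentration $c$, through the substitution $q=-(\ln c)_x$; see \cite{LS,LSN}.

Large solutions near a constant state were studied in \cite{GXZZ,LPZ}. For distinct end states, the expected limit is described by the Riemann problem for
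\begin{equation}\label{inv}
n_t-(nq)_x=0,\qquad q_t-n_x=0 .
\end{equation}
In $\Omega$ the characteristic speeds $\lambda_1<0<\lambda_2$ are the roots of $\lambda^2+q\lambda=n$. The eigenvectors $r_k=(-\lambda_k,1)$ satisfy $\nabla\lambda_k\cdot r_k<0$. Shocks of \eqref{inv} correspond to traveling waves of \eqref{sys} \cite{WH}.

Li and Wang \cite{LW} proved that traveling waves of any strength are stable under small perturbations of zero mass. Their anti-derivative method was extended to two traveling waves in \cite{LWZ}, and to data with large oscillation in \cite{PW}. For weak traveling waves, Choi, Kang, Kwon and Vasseur \cite{CKKV} found a weighted relative entropy that contracts, up to a shift, for perturbations of any size. Choi, Kang and Vasseur \cite{CKV} deduced global existence for large $H^1$ perturbations of a weak wave, and pointed out that strong waves seemed out of reach of the known methods.

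The two works closest to ours are by Liu and Li. In \cite{LL1} they proved the stability of strong rarefaction waves under small perturbations of a sufficiently flat initial profile. In \cite[Theorem 1.1]{LL2} they proved the stability of the composite of a 1-rarefaction wave and a 2-traveling wave, assuming that both strengths and the $H^1$ perturbation are small. We allow all three quantities to be large.

To state the results, let $R_1(U_-)$ be the part of the integral curve of $r_1$ through $U_-$ in $\Omega$ on which $\lambda_1\ge\lambda_1(U_-)$. For $U_m=(n_m,q_m)\in R_1(U_-)$, let $U^r(x/t)=(n^r,q^r)(x/t)$ be the rarefaction wave from $U_-$ to $U_m$, and put
\[
\lambda_-=\lambda_1(U_-),\qquad \lambda_m=\lambda_1(U_m),\qquad \delta_R=n_--n_m\ge0 .
\]
The full backward 2-shock curve $S_2(U_+)$ consists of the states $U_m$ with
\begin{equation}\label{RH}
\delta_S:=n_m-n_+>0,\qquad q_m=q_+-\frac{\delta_S}{\sigma},\qquad \sigma^2+q_+\sigma=n_m,\quad\sigma>0 .
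\end{equation}
Let $\tilde U(x-\sigma t)=(\tilde n,\tilde q)(x-\sigma t)$ be the traveling wave from $U_m$ to $U_+$. For a shift $\X$, the composite wave is
\begin{equation}\label{W}
W(x,t)=U^r(x/t)+\tilde U(x-\sigma t-\X(t))-U_m .
\end{equation}
We measure the data by the relative entropy
\[
\eta(U|\bar U)=N\,h\Big(\frac nN\Big)+\frac{(q-Q)^2}{2},\qquad \bar U=(N,Q),\quad h(s)=s\ln s-s+1 .
\]
They are compared with a fan of age $\tau$ followed by a jump at $x=d$:
\[
W_{\tau,d}(x)=
\begin{cases}
U^r(\lambda_m+x/\tau),&x<d,\\
U_+,&x>d .
\end{cases}
\]

\begin{theorem}\label{main}
For every compact set $K\subset\Omega$ there is $c_0>0$ with the following property. Let $U_-,U_m,U_+\in K$ with $U_m\in R_1(U_-)\cap S_2(U_+)$. Let $U_0$ satisfy \eqref{data} and
\begin{equation}\label{hyp}
1+\int_\R\eta(U_0|W_{\tau,d})\,dx\le c_0\sqrt\tau\qquad\text{for some }\tau\ge1,\ d\ge0 .
\end{equation}
Then \eqref{sys} has a unique global solution, and there is $\X\in C^1([0,\infty))$ such that
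\begin{gather}
U-W\in C((0,\infty);H^1)\cap L^\infty(1,\infty;H^1),\label{c1}\\
n_{xx}-\tilde n''(x-\sigma t-\X(t))\in L^2(0,\infty;L^2),\label{c2}\\
\lim_{t\to\infty}\ \sup_{x\in\R}|U(x,t)-W(x,t)|=0,\label{c3}\\
\dot\X\in L^2(0,\infty),\qquad \lim_{t\to\infty}\dot\X(t)=0,\qquad \lim_{t\to\infty}\frac{\X(t)}{\sqrt t}=0 .\label{c4}
\end{gather}
\end{theorem}

Neither strength is restricted. For large $\tau$, condition \eqref{hyp} admits every $H^1$ perturbation of $U^r(\lambda_m+x/\tau)+\tilde U(x-d)-U_m$ that has $L^2$ norm at most $c\tau^{1/4}$ and keeps the density positive. No quantitative bound on $\|U_{0x}\|_{L^2}$, $\sup|U_0|$ or $\inf n_0$ is needed. For data measured from the Riemann data, as in \cite{LL2}, we get the following.

\begin{corollary}\label{cor}
There is $c_1=c_1(K)>0$ such that Theorem \ref{main} holds with \eqref{hyp} replaced by
\[
\delta_R^3\Big(1+\sum_\pm\|U_0-U_\pm\|_{L^2(\R_\pm)}^2\Big)\le c_1 .
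\]
\end{corollary}

This contains \cite[Theorem 1.1]{LL2}. Our second theorem has no condition on the size of the data.

\begin{theorem}\label{second}
Let $U_\pm\in\Omega$ be arbitrary and let $U_0$ satisfy \eqref{data}.
\begin{enumerate}
\item[(1)] System \eqref{sys} has a unique global solution.
\item[(2)] If $U_-\in S_2(U_+)$, then \eqref{c1}--\eqref{c4} hold with $W=\tilde U(x-\sigma t-\X(t))$. If $U_-$ is joined to some $U_m\in\Omega$ by a 1-traveling wave $\tilde U_1$, and $U_m$ to $U_+$ by a 2-traveling wave $\tilde U_2$, then \eqref{c1} and \eqref{c3} hold with
\[
W=\tilde U_1(x-\sigma_1t-\X_1(t))+\tilde U_2(x-\sigma_2t-\X_2(t))-U_m,
\]
and both shifts satisfy \eqref{c4}.
\item[(3)] Let $U_m\in R_1(U_-)\cap S_2(U_+)$. Then \eqref{c1}--\eqref{c4} hold for some $\X$ if and only if, for all large $t$,
\begin{equation}\label{crit}
n(x,t)\le3\,n^r(x/t)\qquad\text{for }\lambda_-t\le x\le\lambda_mt .
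\end{equation}
\end{enumerate}
\end{theorem}

The reflection
\begin{equation}\label{refl}
(n,q)(x,t)\longmapsto(n,-q)(-x,t)
\end{equation}
preserves \eqref{sys} and exchanges the two families, so the mirror statements also hold.

\begin{remark}
When $\delta_R>0$, we do not prove convergence for all data satisfying \eqref{data}. By part (3), it can fail only if the density exceeds $3n^r$ somewhere in the fan at arbitrarily large times. Condition \eqref{hyp} is used only to control this event.
\end{remark}

We now describe the proof. The first difficulty is the strong shock. The relative entropy with respect to $\tilde U$ produces the indefinite term $\tilde n'(n/\tilde n-1)(q-\tilde q)$. In \cite{CKKV,LL2} it is controlled by a weight, one shift and a Poincar\'e inequality, after an expansion in $\delta_S$. We instead move each level $\nu\in[n_+,n_m]$ of the profile with its own speed $\sigma n/\nu$. This cancels the indefinite term and leaves a negative square. The profile is now deformed, which creates a viscous error. That error is exactly minus the time derivative of a nonnegative stretching energy. The outcome is Lemma \ref{shock}, an identity valid for all strengths and all solutions.

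The second difficulty is the interaction of two large waves. Our reference profile equals $U_m$ at $x=0$ for all time, because the shock levels move to the right and the fan moves to the left. Hence the entropy estimate has no interaction terms. On the fan we use the weight $n^r/n_m$, which is due to Liu and Li \cite{LL2}. We observe that it gives the right sign for every $q$ as long as $n\le3n^r$, and we control the remaining set by the diffusion.

The third difficulty is that the identity dissipates neither $q$ nor the deformation. We obtain uniform $H^1$ bounds from the equation for $q_x-n$, which was used on finite time intervals in \cite{CKV}. A compactness argument then identifies the limit.

The relative entropy method goes back to Dafermos and DiPerna \cite{Da,Di}, and its use with a shift to Leger \cite{Le}. For scalar equations, a space-dependent shift appears in \cite{KVW19}, families of shifts in \cite{KV}, and an $L^2$ theory of level sets in \cite{Br}. For the Navier--Stokes equations, Kang, Vasseur and Wang \cite{KVW23} treated weak shock--rarefaction composites by $a$-contraction. Zhang and Zhao \cite{ZZ} recently allowed large perturbations of a shock whose strength is small depending on the data. To our knowledge, the identity of Lemma \ref{shock} is new.

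Section \ref{S2} constructs the reference profile. Section \ref{S3} contains the estimates and the proofs of the results above.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$. We fix a smooth $\phi\ge0$ with support in $[0,1]$ and $\int\phi=1$. Convolutions are taken in $x$.

\subsection{Relative quantities}

\begin{lemma}\label{elem}
For $s>0$ we have $(\sqrt s-1)^2\le h(s)\le(s-1)^2$. If $\rho>0$ and $\rho-1\in H^1(\R)$, then
\begin{equation}\label{sob}
\|\sqrt\rho-1\|_\infty^4\le\int_\R h(\rho)\,dx\int_\R\frac{\rho_x^2}{\rho}\,dx .
\end{equation}
For $\bar U,\bar U'$ in a compact subset of $\Omega$ and all $U\in\Omega$,
\begin{equation}\label{tri}
\eta(U|\bar U')\le C\eta(U|\bar U)+C|\bar U-\bar U'|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $h$ follow from $\ln\sqrt s\ge1-1/\sqrt s$ and $\ln s\le s-1$. For \eqref{sob}, apply $\|f\|_\infty^2\le2\|f\|\|f_x\|$ to $f=\sqrt\rho-1$. For \eqref{tri}, use
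\[
N'h(n/N')=Nh(n/N)+N'h(N/N')+(n-N)\ln(N/N')
\]
and $|s-1|\le h(s)+2\sqrt{h(s)}$.
\end{proof}

\begin{lemma}
Let $U$ solve \eqref{sys}, and let $\bar U=(N,Q)$ be locally Lipschitz in $(x,t)$ with $N>0$. Put
\[
\rho=\frac nN,\qquad\psi=q-Q,\qquad F=(nq+n_x)\ln\rho-(\rho-1)NQ .
\]
Then, almost everywhere,
\begin{equation}\label{id}
\partial_t\eta(U|\bar U)=F_x-\frac{N\rho_x^2}{\rho}-\rho_xN_x+(\rho-1)\big((NQ)_x-N_t\big)+\psi(\rho N_x-Q_t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sys}, $\partial_t\eta=(nq+n_x)_x\ln\rho-(\rho-1)N_t+\psi(n_x-Q_t)$. Since $n_x=N\rho_x+\rho N_x$, the first term equals
\[
\big((nq+n_x)\ln\rho\big)_x-N\rho_x(Q+\psi)-\frac{N\rho_x^2}{\rho}-\rho_xN_x .
\]
The two terms $\pm N\rho_x\psi$ cancel. Finally, $-NQ\rho_x=-((\rho-1)NQ)_x+(\rho-1)(NQ)_x$.
\end{proof}

\subsection{Rarefaction wave}

The function $U^r(z)$ equals $U_-$ for $z\le\lambda_-$ and $U_m$ for $z\ge\lambda_m$. In between, $\lambda_1(U^r(z))=z$ and $(U^r)'=r_1/(\nabla\lambda_1\cdot r_1)$. Both components decrease, so $U^r$ stays in a compact subset of $\Omega$ determined by $K$. Hence $(U^r)'$ is bounded and of bounded variation, and $\lambda_m-\lambda_-+|q_m-q_-|\le C\delta_R$, with constants depending only on $K$.

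For $\tau\ge1$ and $x_*\le-\lambda_m\tau$, set
\begin{equation}\label{fan}
U^f(x,t)=U^r\Big(\frac{x-x_*}{t+\tau}\Big).
\end{equation}
This is a Lipschitz solution of \eqref{inv}. Its fan $\{\lambda_-\le(x-x_*)/(t+\tau)\le\lambda_m\}$ lies in $\{x\le0\}$. With $(N,Q)=U^f$ and $\Lambda=-\lambda_1(U^f)>0$, we have
\begin{equation}\label{fan1}
N_x\le0,\qquad N_t=\Lambda N_x,\qquad \Lambda-Q=N/\Lambda .
\end{equation}
Writing $\mathrm{TV}$ for the total variation in $x$, we also have
\begin{equation}\label{fan2}
\|U^f_x\|_\infty+\mathrm{TV}(U^f_x)+\mathrm{TV}(U^f_t)\le\frac{C}{t+\tau}.
\end{equation}

\subsection{Traveling wave}

Define
\[
\ell(\nu)=q_m+\frac{n_m-\nu}{\sigma},\qquad p(\nu)=\frac{(n_m-\nu)(\nu-n_+)}{\sigma}.
\]
By \eqref{RH}, $\sigma^2+q_m\sigma=n_+$. It follows that
\begin{equation}\label{chord}
\nu\ell(\nu)+\sigma\nu=n_m(q_m+\sigma)+p(\nu)\qquad\text{for all }\nu\in\R .
\end{equation}
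The profile equations therefore reduce to $\tilde q=\ell(\tilde n)$ and $\tilde n'=-p(\tilde n)$. We take the solution
\[
\tilde n(\xi)=n_++\frac{\delta_S}{1+e^{\delta_S\xi/\sigma}} .
\]
Let $I=[n_++\delta_S/4,\ n_m-\delta_S/4]$. By symmetry, the inverse function of $\tilde n$ satisfies
\begin{equation}\label{sym}
\int_I\tilde n^{-1}(\nu)\,d\nu=0 .
\end{equation}

\subsection{Construction of the shifts}\label{shifts}

Let $U$ be a solution on $[0,T]$ and let $d\ge0$. For $\nu\in[n_+,n_m]$, define $x_\nu(t)$ by
\begin{equation}\label{ode}
\dot x_\nu=\frac{\sigma}{\nu}\,n(x_\nu,t),\qquad x_\nu(0)=d+\frac{n_m-\nu}{\delta_S}.
\end{equation}
The density $n$ is bounded and continuous, and $n_x\in L^2(0,T;H^1)\subset L^1(0,T;C_b)$. Thus $x_\nu$ is well defined and is $C^1$ in $\nu$. Since $n>0$, we have $x_\nu\ge0$. The function $J=-\partial_\nu x_\nu$ solves
\begin{equation}\label{Jeq}
\dot J=\frac{\sigma n_x}{\nu}J+\frac{\sigma n}{\nu^2},\qquad J|_{t=0}=\frac1{\delta_S}.
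\end{equation}
So $J$ and $1/J$ are positive and bounded on $[0,T]$, and the curves never meet.

For $x\ge0$ we define $\bar U=(N,Q)$ by
\begin{equation}\label{Ndef}
N(x,t)=
\begin{cases}
n_m,&x\le x_{n_m}(t),\\
\nu,&x=x_\nu(t),\\
n_+,&x\ge x_{n_+}(t),
\end{cases}
\qquad Q=\ell(N).
\end{equation}
This function is Lipschitz, and $N_x(x_\nu,t)=-1/J$. With $\rho=n/N$, equations \eqref{ode} and \eqref{Jeq} become
\begin{equation}\label{trans}
N_t=-\sigma\rho N_x,\qquad Q_t=\rho N_x,\qquad \dot J=\sigma\rho_x(x_\nu,t)\,J .
\end{equation}
The stretching energy is
\begin{equation}\label{Sdef}
\mathcal S(t)=\frac1\sigma\int_{n_+}^{n_m}\big(pJ-1-\ln(pJ)\big)\,d\nu\ge0,\qquad p=p(\nu).
\end{equation}
Its integrand vanishes exactly where $N$ satisfies the profile equation $N_x=-p(N)$. It is finite because $\ln p$ is integrable, and
\[
\mathcal S(0)\le C\delta_S(1+|\ln\delta_S|)\le C(K).
\]
The shift in Theorem \ref{main} is the mean position of the middle levels:
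\begin{equation}\label{Xdef}
Y(t)=\frac2{\delta_S}\int_Ix_\nu(t)\,d\nu,\qquad \X(t)=Y(t)-\sigma t .
\end{equation}

\subsection{Composite reference profile}

On $\R_+$ we always use \eqref{Ndef}. On $\R_-$ we make one of three choices.
\begin{enumerate}
\item[(R)] If $U_m\in R_1(U_-)$, we take $\bar U=U^f$.
\item[(S)] If a 1-traveling wave joins $U_-$ to $U_m$, we take the image under \eqref{refl} of the construction in Section \ref{shifts}.
\item[(C)] If $n_-=n_m$, we may take $\bar U=(n_m,Q_0(x))$. Here $Q_0$ is smooth, $Q_0=q_-$ for $x\le-2$, and $Q_0=q_m$ for $x\ge-1$.
\end{enumerate}
Case (C) serves only for global existence. In it we also allow $U_m=U_+$, with $\bar U=U_+$ on $\R_+$ and $\mathcal S=0$. In every case $\bar U(0,t)=U_m$.

Let $b=N/n_m\ge1$ on $\R_-$ in case (R), and $b=1$ otherwise. Set
\begin{gather*}
\E(t)=\int_\R b\,\eta(U|\bar U)\,dx+\mathcal S(t),\\
\D(t)=\int_\R\frac{N\rho_x^2}{\rho}\,dx,\qquad \G(t)=\sigma\int_0^\infty|N_x|(\rho-1)^2dx .
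\end{gather*}
In case (S) we add the mirror images of $\mathcal S$ and $\G$ to $\E$ and $\G$. By \eqref{sob},
\begin{equation}\label{sup}
\|\sqrt\rho-1\|_\infty^4\le C\E\D .
\end{equation}

\section{Proof of main results}\label{S3}

\begin{proposition}[Local existence]\label{local}
For $U_0$ satisfying \eqref{data}, there is a unique solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\|U(t)-U_0\|_{H^1}$ is unbounded on $[0,T_*)$.
\end{proposition}

\begin{proof}
The construction is standard; compare \cite{CKV,LL2}. Given $n$, put $q=q_0+\int_0^tn_x\,ds$ and solve the heat equation with source $(nq)_x$ and initial value $n_0$. Both $\|q-q_0\|_{L^\infty H^1}$ and $\|(nq)_x\|_{L^2L^2}$ carry a factor $T^{1/2}$. The map is therefore a contraction for a time that depends only on $\|U_0\|_\infty+\|U_{0x}\|$.

It remains to check positivity. Let $\hat q=q_0*\phi$. Since $q_0$ is bounded, $q_0-\hat q$ has a bounded primitive $\varphi_0$. The function $w=n\exp(\varphi_0+\int_0^tn\,ds)$ solves
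\[
w_t=w_{xx}+(2\hat q-q)w_x+\big(\hat q'-\hat q(q-\hat q)+n\big)w .
\]
The coefficients are bounded on $[0,T]$ for each $T<T_*$. The maximum principle gives $\inf w>0$, and hence $\inf n>0$, on $\R\times[0,T]$.
\end{proof}

\begin{proposition}[\emph{A priori} estimate]\label{apriori}
For $t<T_*$, let $\mathcal M(t)=\E(t)+\int_0^t(\D+\G)\,ds$.
\begin{enumerate}
\item[(1)] In case (S), $\mathcal M(t)=\E(0)$.
\item[(2)] In case (C), $1+\mathcal M(t)\le e^{Ct}(1+\E(0))$.
\item[(3)] In case (R), $\mathcal M(t)\le C(1+\E(0))$ under either of the following assumptions: \eqref{hyp} holds with $c_0=c_0(K)$ small and $x_*=-\lambda_m\tau$; or $\rho\le3$ on the fan for all $t<T_*$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Notations.} In Section \ref{ent}, the constants $c,C>0$ depend only on $K$, and on $Q_0$ in case (C). From Section \ref{H1} on, they may also depend on the states, on $U_0$, $\tau$, $x_*$, $d$, and on the number $M$ in \eqref{M}. They never depend on time.

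\subsection{Relative entropy estimate}\label{ent}

On compact time intervals, $U-\bar U$ is bounded in $H^1$, and $\bar U_x,\bar U_t$ are bounded with compact support. Also $F(\cdot,t)\in H^1(\R)$ for almost every $t$. We may therefore integrate \eqref{id} over each half-line. Put $\mathcal F(t)=F(0,t)$.

\begin{lemma}[Identity for the traveling wave]\label{shock}
For almost every $t$,
\begin{equation}\label{key}
\frac d{dt}\Big(\int_0^\infty\eta(U|\bar U)\,dx+\mathcal S\Big)+\int_0^\infty\Big(\frac{N\rho_x^2}{\rho}+\sigma|N_x|(\rho-1)^2\Big)dx=-\mathcal F .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{trans}, the last term of \eqref{id} vanishes. By \eqref{chord} and \eqref{trans},
\[
(NQ)_x-N_t=p(N)_x+\sigma(\rho-1)N_x .
\]
The function $p(N)$ vanishes at $x=0$ and for large $x$. Integrating \eqref{id}, and integrating $(\rho-1)p(N)_x$ by parts, we get
\[
\frac d{dt}\int_0^\infty\eta\,dx+\int_0^\infty\Big(\frac{N\rho_x^2}{\rho}+\sigma|N_x|(\rho-1)^2\Big)dx=-\mathcal F-\int_0^\infty\rho_x\big(p(N)+N_x\big)dx .
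\]
On the other hand, \eqref{trans} and the substitution $x=x_\nu(t)$ give
\[
\dot{\mathcal S}=\frac1\sigma\int_{n_+}^{n_m}\Big(p-\frac1J\Big)\dot J\,d\nu
=\int_{n_+}^{n_m}\Big(p-\frac1J\Big)\rho_x\,J\,d\nu
=\int_0^\infty\rho_x\big(p(N)+N_x\big)dx .
\]
Adding the two identities proves \eqref{key}.
\end{proof}

\begin{lemma}[Estimate for the rarefaction wave]\label{rare}
In case (R), let $\theta(t)=1$ if $\rho(\cdot,t)>3$ somewhere on the fan, and $\theta(t)=0$ otherwise. Then
\[
\frac d{dt}\int_{-\infty}^0b\,\eta(U|\bar U)\,dx+\int_{-\infty}^0\frac{N\rho_x^2}{\rho}\,dx\le\mathcal F+\frac{C_1}{t+\tau}\Big[(\E\D)^{1/4}+\theta\,(1+\E)^2\D\Big].
\]
\end{lemma}

\begin{proof}
Write $h=h(\rho)$, so that $F=NQh+N\psi\rho\ln\rho+(N\rho_x+\rho N_x)\ln\rho$. Since $\bar U$ solves \eqref{inv}, multiplying \eqref{id} by $N$ gives
\[
\partial_t(N\eta)-(NF)_x+\frac{N^2\rho_x^2}{\rho}=N_t\eta-N_xF-NN_x\rho_x+NN_x\psi(\rho-1).
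\]
By \eqref{fan1}, the right side equals $N_xP-N_x(N\rho\ln\rho)_x$, where
\[
P=\frac{N^2}{\Lambda}h-Nh\psi+\frac\Lambda2\psi^2=\frac\Lambda2\Big(\psi-\frac{Nh}{\Lambda}\Big)^2+\frac{N^2}{2\Lambda}h(2-h).
\]
Where $\rho\le3$, we have $h<2$, so $P\ge0$. There \eqref{sup} also gives $|\rho\ln\rho|\le C(\E\D)^{1/4}$. Where $\rho>3$, it gives
\[
h\le\rho\ln\rho\le C(\sqrt\rho-1)^4\le C\E\D .
\]
Using $N_x\le0$ and \eqref{fan2}, we conclude that
\[
\int_{-\infty}^0N_xP\,dx\le\frac{C\theta}{t+\tau}\int_{\{\rho>3\}}h^2dx\le\frac{C\theta}{t+\tau}\,\E^2\D,
\]
and
\[
\Big|\int_{-\infty}^0N_x(N\rho\ln\rho)_x\,dx\Big|\le\frac{C}{t+\tau}\sup_{\rm fan}|\rho\ln\rho|\le\frac{C}{t+\tau}\big[(\E\D)^{1/4}+\theta\,\E\D\big].
\]
Now divide by $n_m$, and use $b\ge1$ and $b(0,t)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
(1) The reflection \eqref{refl} changes the sign of $\mathcal F$. Add \eqref{key} to its mirror image.

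(2) On $\R_-$, identity \eqref{id} reads $\partial_t\eta=F_x-N\rho_x^2/\rho+n_m(\rho-1)Q_0'$. Since $|\rho-1|\le C(1+h(\rho))$, adding \eqref{key} gives $\mathcal M'\le C(1+\E)$.

(3) Lemmas \ref{shock} and \ref{rare} give
\[
\E'+\D+\G\le\frac{C_1}{t+\tau}\Big[(\E\D)^{1/4}+\theta\,(1+\E)^2\D\Big].
\]
As long as $C_1\theta(1+\E)^2\le\tau/4$, Young's inequality yields
\[
\E'+\tfrac12\D+\G\le C(1+t)^{-4/3}(1+\E),
\]
and hence
\begin{equation}\label{boot}
1+\mathcal M(t)\le C_2(1+\E(0)).
\end{equation}
This settles the case $\theta\equiv0$.

Now assume \eqref{hyp}. The functions $\bar U(\cdot,0)$ and $W_{\tau,d}$ differ only on $[d,d+1]$. By \eqref{tri} and the bound on $\mathcal S(0)$, the right side of \eqref{boot} is at most $C_3c_0\sqrt\tau$. Choose $c_0\le1$ with $C_1C_3^2c_0^2\le1/8$. Then \eqref{boot} implies $C_1(1+\E)^2\le\tau/8$. By continuity of $\E$, \eqref{boot} holds on all of $[0,T_*)$.
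\end{proof}

\subsection{$H^1$ estimate}\label{H1}

In Sections \ref{H1}--\ref{int} we assume only that
\begin{equation}\label{M}
\mathcal M(t)\le M\qquad\text{for all }t<T_* .
\end{equation}

\begin{lemma}\label{bounds}
In each of the cases (R), (S) and (C), \eqref{M} implies that $T_*=\infty$ and
\begin{equation}\label{unif}
\|(U-\bar U)(t)\|+\|U_x(t)\|+\|U(t)\|_\infty+\int_t^{t+1}\|n_{xx}\|^2ds\le C\qquad(t\ge0).
\end{equation}
Moreover, $U$ is uniformly continuous on $\R\times[0,\infty)$.
\end{lemma}

\begin{proof}
Call a nonnegative function on $[0,T_*)$ \emph{bounded in mean} if its integrals over intervals of length at most one are uniformly bounded. If $f$ and $k$ are bounded in mean and $f'\le k$, then $f\le f(0)+C$. Let $\gamma=(1+\D+\G)^{1/2}$. By \eqref{M}, $\gamma^2$ is bounded in mean.

\emph{Step 1. The density in $L^2$.}
Let $V=(V_1,V_2)=\bar U*\phi$. We have $\mathrm{TV}(\bar U)\le C$, and $\|\bar U_t\|_{L^1}\le C\gamma$ by \eqref{trans} and \eqref{fan}. Therefore
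\[
\|V-\bar U\|+\|V_x\|_{H^1}\le C,\qquad\|V_t\|\le C\gamma .
\]
Put $u=n-V_1$. By \eqref{sup} and Lemma \ref{elem},
\[
\|n\|_\infty\le C\gamma,\qquad\|u\|^2\le C\gamma,\qquad\|q-V_2\|\le C .
\]
Multiply the equation
\[
u_t=u_{xx}+\big(n(q-V_2)+V_2u\big)_x+V_{1xx}+(V_1V_2)_x-V_{1t}
\]
by $u$. This gives $\frac d{dt}\|u\|^2+\|u_x\|^2\le C\gamma^2$. Hence $\|u\|\le C$, and $\|n_x\|^2$ is bounded in mean.

\emph{Step 2. The derivative of $q$.}
The function $z=q_x-u$ satisfies
\[
z_t+nz=-nu-qn_x+V_{1t}.
\]
Let $y=(1+\|z\|^2)^{1/4}$ and $\underline n(t)=\inf_xn(x,t)\le n_+$. The Sobolev inequality for $q-V_2$ gives $\|q\|_\infty\le Cy$. Thus
\[
4y^3y'\le-2\underline n\,(y^4-1)+Cy^2(\gamma+y\|n_x\|),
\]
and so
\[
y'+\tfrac12\underline n\,y\le C(\gamma+\|n_x\|).
\]
By \eqref{sup}, $\underline n\ge c-C\D$. Hence $\int_s^t\underline n\ge c(t-s)-C$. The right side of the inequality for $y$ is bounded in mean, so Gronwall's inequality gives $y\le C$. Therefore $\|q_x\|+\|q\|_\infty\le C$.

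\emph{Step 3. The derivative of $n$.}
From \eqref{sys},
\[
\frac d{dt}\|n_x\|^2+\|n_{xx}\|^2\le\|(nq)_x\|^2\le C(\|n_x\|^2+\gamma^2).
\]
So $\|n_x\|\le C$, and $\|n_{xx}\|^2$ is bounded in mean. Since $\|V(t)-V(0)\|\le C(1+t)$, Proposition \ref{local} gives $T_*=\infty$, and \eqref{unif} follows. Finally, $\|U_t\|^2$ is bounded in mean and $\|U_x\|\le C$. By interpolation, $U$ is uniformly H\"older continuous.
\end{proof}

\subsection{Large-time behavior}

\begin{lemma}\label{limit}
In cases (R) and (S), \eqref{M} implies \eqref{c1}, \eqref{c3} and \eqref{c4}. The shifts are given by \eqref{Xdef} and, in case (S), by its mirror image.
\end{lemma}

\begin{proof}
We write the proof for case (R). In case (S), every statement about $\R_+$ applies to $\R_-$ by reflection.

\emph{Step 1. The density and the shift.}
Let $\omega(t)=\|(n-N)(t)\|_\infty$. By \eqref{sup} and \eqref{unif}, $\omega^4$ is integrable. The level sets of $N$ move with bounded speed. That is, given $x,t,t'$, there is $x'$ with $|x-x'|\le C|t-t'|$ and $N(x',t')=N(x,t)$. Since $n$ is uniformly continuous, so is $\omega$. Hence
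\begin{equation}\label{rho}
\|\rho(t)-1\|_\infty\to0\qquad\text{as }t\to\infty .
\end{equation}
In particular, $n\ge c$ on $\R\times[0,\infty)$. By \eqref{ode} and \eqref{Xdef},
\[
\dot\X=\frac{2\sigma}{\delta_S}\int_I\big(\rho(x_\nu,t)-1\big)d\nu .
\]
Thus $\dot\X$ is continuous, $\dot\X\to0$, and $\dot\X^2\le C\G$. The bound $\X=o(\sqrt t)$ follows from $\dot\X\in L^2$. This proves \eqref{c4}.

\emph{Step 2. The levels stay together.}
Since $s\le2(s-1-\ln s)+2$, the bound on $\mathcal S$ gives $\int pJ\,d\nu\le C$. The function $p$ is concave, and $p\ge\frac34\max p$ on $I$. Hence
\begin{equation}\label{tight}
|x_\nu(t)-Y(t)|\le\frac{C}{p(\nu)},\qquad n_+<\nu<n_m .
\end{equation}
It follows that $|\bar U-\tilde U(x-Y)|\le C/(1+|x-Y|)$ on $\R_+$. For $t\ge1$, the difference $U^f-U^r(x/t)$ is $O(1/t)$ and is supported in $\{|x|\le Ct\}$. Therefore
\begin{equation}\label{close}
|\bar U-W|\le\frac{C}{1+|x-Y(t)|}+\frac Ct\,\mathbf 1_{\{|x|\le Ct\}}\qquad(t\ge1).
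\end{equation}
Together with \eqref{unif}, this bounds $\|U-W\|_{H^1}$ for $t\ge1$. Continuity in $H^1$ for $t>0$ follows from \eqref{W}. This proves \eqref{c1}.

\emph{Step 3. Convergence away from the shock.}
Suppose that $|U-W|(x_k,t_k)\ge\varepsilon>0$ with $t_k\to\infty$. We pass to subsequences without further mention. By Lemma \ref{bounds}, space-time translates of $U$ converge locally uniformly to a distributional solution $U^\infty$ of \eqref{sys} on $\R^2$.

Assume first that $|x_k-Y(t_k)|\to\infty$, and translate by $(x_k,t_k)$. The translates of $W$ converge to a constant $(n_*,q_*)\in\Omega$. By \eqref{rho} and \eqref{close}, $n^\infty\equiv n_*$. The first equation of \eqref{sys} then gives $q^\infty_x=0$. By \eqref{c1}, $q^\infty(\cdot,0)-q_*\in L^2$. Hence $U^\infty(0,0)=(n_*,q_*)$, a contradiction.

\emph{Step 4. Convergence near the shock.}
Assume now that $x_k-Y(t_k)$ is bounded, and translate by $(Y(t_k),t_k)$. The translates of $W$ converge to $\tilde U(x-\sigma t)$, and $U^\infty(\cdot,t)-\tilde U(\cdot-\sigma t)\in H^1$. By \eqref{rho}, the translates of $N$ converge locally uniformly to $n^\infty$, and
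\[
\|N_t+\sigma N_x\|_{L^1(\R_+)}\le\sigma\delta_S\|\rho-1\|_\infty\to0 .
\]
Thus $n^\infty=f(x-\sigma t)$ for some $f\ge n_+$.

By the first equation of \eqref{sys}, $\sigma f+fq^\infty+f'$ does not depend on $x$. Its behavior at $-\infty$ shows that it equals $n_m(q_m+\sigma)$. In particular, $q^\infty$ is also a function of $x-\sigma t$. The second equation then gives $q^\infty=\ell(f)$, and \eqref{chord} gives $f'=-p(f)$. Hence $U^\infty=\tilde U(x-\sigma t-\xi_0)$ for some $\xi_0$.

Since $\tilde n$ is strictly decreasing, $x_\nu(t_k)-Y(t_k)\to\tilde n^{-1}(\nu)+\xi_0$ for $\nu\in I$. The convergence is bounded, by \eqref{tight}. Integrating over $I$ and using \eqref{sym} and \eqref{Xdef}, we find $\xi_0=0$. This is again a contradiction, and \eqref{c3} follows.
\end{proof}

\subsection{Time integrability of the second derivative}\label{int}

This subsection is needed only for \eqref{c2}. We work in case (R) under \eqref{M}. Put
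\[
\xi=x-Y(t),\qquad(u,v)=U-\tilde U(\xi),\qquad\varrho=\frac{n}{\tilde n(\xi)},\qquad\tilde\eta=\eta(U|\tilde U(\xi)).
\]
Apply \eqref{id} to $\tilde U(\xi)$, and use $(\tilde n\tilde q)'=-\sigma\tilde n'-\tilde n''$. This gives
\begin{equation}\label{rigid}
\partial_t\tilde\eta=\partial_x\big(F_0+\tilde n\varrho_x\ln\varrho\big)-\frac{\tilde n\varrho_x^2}{\varrho}+\tilde n'\Big[v(\varrho-1)+\dot\X\Big(\varrho-1-\frac v\sigma\Big)\Big],
\end{equation}
where $F_0=(\tilde n\tilde q+\tilde n')h(\varrho)+nv\ln\varrho$. Recall that $c\le n\le C$.

\begin{lemma}\label{core}
For every $R>0$, $\displaystyle\int_0^\infty\!\!\int_{|\xi|\le R}(u^2+v^2)\,d\xi\,dt<\infty$.
\end{lemma}

\begin{proof}
We choose, in this order, a small $\mu>0$, a large $R$, a large $L>R$, and a large $T_1$. Let $A_0=[-R,R]$ and $A_1=[L,L+1]$. For $T>T_1$, put
\[
\|f\|_{A_i}^2=\int_{T_1}^T\!\!\int_{\xi\in A_i}f^2\,d\xi\,dt,\qquad Z_i=\|u\|_{A_i}+\|v\|_{A_i}.
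\]
In this proof $C$ is independent of $L$, $T_1$ and $T$, while $C_*$ is only required to be independent of $T$. By Lemma \ref{limit}, we may assume for $t\ge T_1$ that
\[
Y\ge R,\qquad\sigma/2\le\dot Y\le2\sigma,\qquad|\dot\X|+\|n-N\|_\infty+\sup_{x\ge0}|(u,v)|\le\varepsilon,
\]
with $\varepsilon$ as small as we wish. Let $g=(\D+\G)^{1/2}\in L^2(0,\infty)$.

\emph{Step 1. The region ahead of the shock.}
For $\xi\ge R$ and $t\ge T_1$,
\[
\dot Y\tilde\eta+F_0=\frac{\sigma+q_+}{2n_+}u^2+uv+\frac\sigma2v^2+O(\varepsilon+e^{-cR})(u^2+v^2).
\]
The quadratic form is positive definite, because $\sigma(\sigma+q_+)=n_m>n_+$. Multiply \eqref{rigid} by
\[
a(\xi)=\min\{1,\max\{\xi,0\}\}^2\,\frac{e^{\mu\xi}}{1+e^{\mu(\xi-L)}} .
\]
After integration, Young's inequality gives
\[
\frac d{dt}\int a\tilde\eta\,dx+\int a'(\dot Y\tilde\eta+F_0)\,dx\le C\int_{\xi>0}\Big(\frac{a'^2}{a}+a|\tilde n'|\Big)(u^2+v^2)\,dx+C_*\dot\X^2 .
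\]
For $\xi>1$ we have $\frac\mu2e^{-\mu\xi}a\le a'\le\mu a$. So for $\mu<\delta_S/\sigma$ small and $R$ large, the part $\xi\ge R$ of the right side is absorbed on the left. On $(0,R]$, the functions $a$, $a'$ and $a'^2/a$ are bounded independently of $L$. On $A_1$ we have $a'\ge ce^{\mu L}$. Therefore
\begin{equation}\label{Z1}
Z_1\le C_*+Ce^{-\mu L/2}Z_0 .
\end{equation}

\emph{Step 2. Transport of $\psi$ into the shock layer.}
Let $r=n-N$. For some $\nu\in I$ we have $|\rho(x_\nu,t)-1|\le C\G^{1/2}$. With \eqref{tight} and $\|\rho_x\|^2\le C\D$, this gives
\begin{equation}\label{rloc}
\sup_{-R\le\xi\le L+1}|r|\le C_*g .
\end{equation}
Put $B=q-\ell(n)$, so that $B=v+u/\sigma=\psi+r/\sigma$ on $\R_+$. At fixed $x>0$, \eqref{trans} gives $\psi_t=N\rho_x$.

A fixed point $x\ge Y(T_1)+L+1$ first spends a time at least $1/(2\sigma)$ in the strip $\xi\in A_1$. It later spends a time at most $4R/\sigma$ in the strip $\xi\in A_0$. The whole passage takes a time at most $C_*$. Hence, if it reaches the second strip before time $T$,
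\[
\int_{\{t:\,\xi\in A_0\}}\psi^2dt\le C\int_{\{t\in[T_1,T]:\,\xi\in A_1\}}\psi^2dt+C_*\int_0^\infty\rho_x^2\,dt .
\]
Integrate over these $x$. The points $x<Y(T_1)+L+1$ contribute at most $C_*$ to $\|\psi\|_{A_0}$. Using \eqref{rloc}, we obtain
\begin{equation}\label{Best}
\|B\|_{A_0}\le C_*+CZ_1 .
\end{equation}

\emph{Step 3. The profile equation.}
In this step we use the coordinates $(\xi,t)$, and write $\av f(\xi,t)=\int_t^{t+1}f(\xi,s)\,ds$. Let $H=n_\xi+nq+\sigma n-n_m(q_m+\sigma)$. By \eqref{chord}, \eqref{sys} and \eqref{trans},
\begin{gather}
H=u_\xi+p'(\tilde n)u-u^2/\sigma+nB,\label{Heq}\\
n_t=H_\xi+\dot\X n_\xi,\qquad N_t=(\dot Y-\sigma\rho)N_\xi .\notag
\end{gather}
Since $\rho N_\xi=n_\xi-N\rho_\xi$, we have $\|N_\xi\|\le C(1+g)$. By \eqref{rloc}, $\|N_t\|_{L^2(-R,L+1)}\le C_*(g+g^2)$. Put
\[
\tilde g(t)=g(t)+g(t+1)+\av{g^2}^{1/2}(t),\qquad\tilde g\in L^2(0,\infty).
\]
Write $n=N+r$, and note that $\av{g^2}$ is bounded. In the norm of $L^2(-R,L+1)$, each of
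\begin{equation}\label{slow}
n(t+1)-n(t),\qquad u-\av u,\qquad\av H_\xi
\end{equation}
is then at most $C_*\tilde g$. Testing \eqref{Heq} with $\phi(\xi-L)$ bounds a mean value of $H$ on $A_1$. Hence
\begin{equation}\label{Hest}
\sup_{A_0}|\av H|\le C_*\tilde g+C\big\langle\|(u,v)\|_{L^2(A_1)}\big\rangle .
\end{equation}

We also need one value of $\av u$. Let $\pi$ be the projection of $\R$ onto $I$. By \eqref{tight}, for $R$ large, $\pi(N)=\pi(\tilde n)$ outside $A_0$. By \eqref{sym} and \eqref{Xdef},
\[
\int_{A_0}\big(\pi(N)-\pi(\tilde n)\big)d\xi=\int_I\big(x_\nu-Y-\tilde n^{-1}(\nu)\big)d\nu=0 .
\]
The integrand on the left equals $\kappa\,(u-r)$, where $0\le\kappa\le1$, and $\kappa=1$ on a fixed neighborhood of $\xi=0$ when $\varepsilon$ is small. So \eqref{rloc} and \eqref{slow} give $|\int_{A_0}\kappa\av u\,d\xi|\le C_*\tilde g$. Therefore $\min_{A_0}|\av u|\le C_*\tilde g$.

Now solve the linear equation $\av u_\xi+p'(\tilde n)\av u=\av{H+u^2/\sigma-nB}$ on $A_0$, starting from a point where this minimum is attained. Use \eqref{slow} and \eqref{Hest}, and integrate in time. The extra interval $[T,T+1]$ contributes a bounded amount. We obtain
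\[
\|u\|_{A_0}\le C_*+CZ_1+C\|B\|_{A_0}+C\varepsilon Z_0 .
\]
Since $v=B-u/\sigma$, \eqref{Z1} and \eqref{Best} now give
\[
Z_0\le C_*+C(e^{-\mu L/2}+\varepsilon)Z_0 .
\]
For $L$ large and $\varepsilon$ small, $Z_0$ is bounded independently of $T$.
\end{proof}

\begin{lemma}\label{secondder}
In case (R), \eqref{M} implies \eqref{c2}.
\end{lemma}

\begin{proof}
Let $U^R=(n^R,q^R)=U^f*\phi$. Fix $T_0\ge1$ such that $U^R=U_m$ on $\R_+$ and $Y\ge\sigma t/2$ for $t\ge T_0$. Time integrals below are over $[T_0,T]$. We have $q^R_t=n^R_x$. By \eqref{fan2} and the bound $\|f*\phi-f\|+\|(f*\phi)_x\|\le C\,\mathrm{TV}(f)$,
\[
\|U^R_x\|_\infty+\|U^R_{xx}\|+\|(U^R-U^f)_x\|+\|n^R_t-(n^Rq^R)_x\|\le C/t .
\]
Put
\[
(\hat n,\hat q)=U^R+\tilde U(\xi)-U_m,\qquad(w,\zeta)=(n-\hat n,q-\hat q),\qquad \Sigma=\int_\R|\tilde n'|(w^2+\zeta^2)\,dx .
\]
The pair $(w,\zeta)$ is bounded in $H^1$ and equals $(u,v)$ on $\R_+$. It solves
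\[
w_t=w_{xx}+n\zeta_x+k_1,\qquad\zeta_t=w_x+k_2,
\]
where $k_2=\dot\X\tilde q'$ and
\begin{align*}
k_1={}&qw_x+\hat n_x\zeta+\hat q_xw+\dot\X\tilde n'+n^R_{xx}+(n^Rq^R)_x-n^R_t\\
&+\big[(n^R-n_m)(\tilde q-q_m)+(\tilde n-n_m)(q^R-q_m)\big]_x .
\end{align*}
The last line is supported in $\R_-$, so its norm is $O(e^{-ct})$. Hence
\begin{equation}\label{k}
\|k_1\|^2+\|k_2\|_{H^1}^2\le C\big(\|w_x\|^2+\Sigma+\dot\X^2+t^{-2}\big).
\end{equation}

We first show that
\begin{equation}\label{wx}
\int\|w_x\|^2dt\le C+C\int\Sigma\,dt .
\end{equation}
On $\R_-$ we have $w_x=N\rho_x+(\rho-1)N_x+(N-n^R)_x-\tilde n'$, and each term is square integrable in space-time. On $\R_+$ we have $w_x=\tilde n\varrho_x+(\varrho-1)\tilde n'$, and we integrate \eqref{rigid}. Its flux at $x=0$ differs from $\mathcal F$ by at most $Ce^{-ct}(1+|n_x(0,t)|)$, which is integrable by \eqref{unif}. Also $|\int\mathcal F\,dt|\le C$, by \eqref{key} and \eqref{M}. This proves \eqref{wx}.

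Next, the equations for $(w,\zeta)$ give
\begin{gather*}
\frac d{dt}\int_\R\Big(\frac{\zeta_x^2}{2}-w\zeta_x\Big)dx+\int_\R n\zeta_x^2\,dx=\int_\R\big[\zeta_x(k_{2x}-k_1)+w_x(w_x+k_2)\big]dx,\\
\frac d{dt}\|w_x\|^2+\|w_{xx}\|^2\le\|n\zeta_x+k_1\|^2 .
\end{gather*}
With \eqref{k} and \eqref{wx}, these imply
\begin{equation}\label{last}
\int\big(\|w_x\|^2+\|\zeta_x\|^2+\|w_{xx}\|^2\big)dt\le C+C\int\Sigma\,dt .
\end{equation}
For $f\in H^1$ we have $f(\xi)^2\le\int_{-1}^1f^2+2(1+|\xi|)\|f'\|^2$. So for $R\ge1$,
\[
\Sigma\le C\int_{|\xi|\le R}(w^2+\zeta^2)\,d\xi+Ce^{-cR}\big(\|w_x\|^2+\|\zeta_x\|^2\big).
\]
For $R$ large, the last term is absorbed in \eqref{last}. The first is integrable in time by Lemma \ref{core}. Hence $w_{xx}\in L^2(T_0,\infty;L^2)$. Since $n_{xx}-\tilde n''=w_{xx}+n^R_{xx}$, this proves \eqref{c2}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
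Take case (R) with $x_*=-\lambda_m\tau$. Proposition \ref{apriori}(3) gives \eqref{M}. Lemma \ref{bounds} gives global existence, and Lemmas \ref{limit} and \ref{secondder} give \eqref{c1}--\eqref{c4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $E=\sum_\pm\|U_0-U_\pm\|^2_{L^2(\R_\pm)}$. The function $W_{\tau,0}$ differs from the Riemann data by at most $C\delta_R$, on an interval of length at most $C\delta_R\tau$. Since $h(s)\le(s-1)^2$, there is $C_4=C_4(K)\ge1$ with
\[
1+\int_\R\eta(U_0|W_{\tau,0})\,dx\le C_4(1+E)+C_4\delta_R^3\tau .
\]
Take $\sqrt\tau=2C_4(1+E)/c_0$. Then \eqref{hyp} holds whenever $\delta_R^3(1+E)\le c_0^2/(4C_4^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(1) By \eqref{refl} we may assume $n_-\ge n_+$. If $n_->n_+$, let $U_m$ be the point of $S_2(U_+)$ with $n_m=n_-$. Otherwise let $U_m=U_+$. Take case (C). If $T_*$ were finite, Proposition \ref{apriori}(2) would give \eqref{M}, and Lemma \ref{bounds} would give $T_*=\infty$. So the solution is global.

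(2) A single traveling wave is the case $\delta_R=0$ of Corollary \ref{cor}. For two traveling waves, take case (S) and combine Proposition \ref{apriori}(1) with Lemma \ref{limit}.

(3) Clearly \eqref{c3} and \eqref{c4} imply \eqref{crit}. Conversely, suppose that \eqref{crit} holds for $t\ge T\ge1$. Regard $U(\cdot,T)$ as the initial value, and take case (R) with $\tau=T$ and $x_*=0$. In the original time variable, $U^f=U^r(x/t)$, so $\rho\le3$ on the fan. Proposition \ref{apriori}(3) gives \eqref{M}, and Lemmas \ref{limit} and \ref{secondder} apply. Their conclusions are unaffected by a fixed translation of the fan in time. Adding a constant to the shift, and extending it to $[0,T]$ as a $C^1$ function, we obtain \eqref{c1}--\eqref{c4}.
\end{proof}

\end{document}
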